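\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Mot}{\mathrm{Mot}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Kummer schemes of arbitrary morphisms]{Generalized Kummer schemes of arbitrary morphisms and their motivic classes}
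\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hodge--Deligne polynomial of the general Kummer fiber of the Hilbert scheme of points for an arbitrary morphism from a smooth variety to an abelian variety. Morrison and Shen treated Zariski locally trivial fibrations. For those we lift their formula from Hodge structures to Chow motives. We show that it fails in the Grothendieck ring of varieties for every projective fibration over a base of dimension at least two, and we determine the projective surfaces for which it holds there.
\end{abstract}

\maketitle

\section{Introduction.}

All varieties are quasi-projective over $\C$. Fix a smooth connected variety $X$ of dimension $d$, an abelian variety $A$ of dimension $g$, and a morphism $f:X\to A$. Adding up the images of the points of a subscheme, with multiplicities, gives a map $\pi_n:\Hilb^n(X)\to A$. Its fibers are the \textit{generalized Kummer schemes}
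\[ K_n(X,a):=\pi_n^{-1}(a),\qquad K_n(X):=K_n(X,0). \]

Their Hodge--Deligne polynomials were found by Cheah \cite{Ch} for $g=0$, and by G\"ottsche and Soergel \cite{GS} for $X=A$ an abelian surface. Morrison and Shen \cite[Theorem 3.4]{MS} unified the two results. If $f$ is a Zariski locally trivial fibration, they prove
\begin{equation}\label{MS}
[A]\cdot[K_n(X)]=\sum_{\alpha\vdash n}g(\alpha)^{2g}\prod_{m\geq1}\Sym^{b_m(\alpha)}\big([X]\cdot W_m\big)
\end{equation}
in the Grothendieck ring of Hodge structures. Here $\alpha$ has $b_m(\alpha)$ parts equal to $m$, and $g(\alpha)$ is the greatest common divisor of its parts. The classes $W_m\in K_0(\Var)$ are defined by writing the generating series of the punctual Hilbert schemes of $\mathbb{A}^d$ as $\prod_m(1-t^m)^{-W_m}$. Thus $W_1=1$ and $W_2=[\PP^{d-1}]-1$, and $W_m=\LL^{m-1}$ for surfaces. The hypothesis on $f$ is strong: for $g\geq 1$ it excludes every surface of general type.

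We first remove this hypothesis. For every $f$ and $n$, Theorem \ref{main} computes the Hodge--Deligne polynomial of $K_n(X,a)$ at a general point $a$. The generating series of these polynomials has the form $\E_A(\F)$, where $\F$ is an explicit series of classes of Hodge modules on $A$, and we prove
\[ \E_A(\F)=\frac{\rk\Exp(\tau\F)}{(x-y)^g}+\sum_Z c_Z\,\Theta_g\left(\frac{\E_{A/B}(\F_u^Z)}{E(B)}\right). \]
The notation is explained in Section 2. The first term is a characteristic number. The sum runs over finitely many cosets $Z$ of characters coming from cohomology jump loci, and each term involves a quotient $A/B$ of smaller dimension. So the recursion ends after at most $g$ steps, and for simple $A$ it is a closed formula (Corollary \ref{finite}). For example, if $X$ is a smooth theta divisor in an abelian threefold, the general $K_3(X,a)$ is a threefold with
\[ h^{1,0}=0,\quad h^{2,0}=3,\quad h^{1,1}=11,\quad h^{3,0}=17,\quad h^{2,1}=113. \]
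The same data cannot determine the special fibers (Remark \ref{special}). However, when the sheaves $R^if_!\Q$ are locally constant, for instance when $f$ is smooth and proper, Theorem \ref{smooth} gives the class of every fiber at the level of Hodge structures. It contains \eqref{MS}.

Morrison and Shen also raise the problem of proving their results in $K_0(\Var)$ \cite[Section 2.2]{MS}. For Zariski locally trivial $f$ we obtain the following.
\begin{enumerate}
\item[(a)] Formula \eqref{MS} always holds for rational Chow motives (Theorem \ref{chow}).
\item[(b)] For a projective surface with $g\geq1$ and any given $n\geq2$, it holds in $K_0(\Var)$ exactly when $X$ is a $\PP^1$-bundle over an elliptic curve (Theorem \ref{surfaces}).
\item[(c)] For every projective $X$ with $g\geq2$ it fails at $n=2$, even after inverting $\LL$ and completing (Theorem \ref{fails}).
\end{enumerate}
For $g=1$ and $d\geq3$ we give only a sufficient condition for \eqref{MS} to hold in $K_0(\Var)$.

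The closest precedent for our main theorem is the work of Kr\"amer \cite{Kr}. He computes generic ranks of convolution powers of perverse sheaves with finite jump locus, and the idea of comparing characteristic classes with twisted cohomology appears there. We allow arbitrary jump loci and keep track of Hodge types. The $\chi_y$ genus of the general fiber can already be read off from the Hirzebruch class formulas of \cite{CMSSY,CMOSY}; what we add is the weights. For an abelian surface $X=A$, statement (a) follows from work of Xu \cite{Xu}; see also \cite{FTV}.

The proof of the recursion rests on the fact that a convolution of pure Hodge modules has the expected weight, apart from constituents that come from quotients of $A$. We remove those constituents with idempotents in the convolution ring. This gives the general stalk in all weights but one, and the $\chi_y$ genus supplies the last.

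\section{Hodge Modules over an Abelian Variety.}

\subsection{Relative classes}
We use Saito's algebraic mixed Hodge modules \cite{Sa} with scalars extended to $\overline{\Q}\subset\C$. That is, we tensor the morphism groups with $\overline{\Q}$ and adjoin images of idempotents. The usual functors extend, and all functors are derived. We keep only modules whose underlying perverse sheaves have constituents of geometric origin \cite[6.2.4]{BBD}, a condition preserved by these functors. A torsion character $\rho$ of $\pi_1(A)$ defines a variation of Hodge structure of rank one and type $(0,0)$, also written $\rho$.

Let $K(A)$ be the Grothendieck group of these modules. It is free on the simple modules, each of which is pure, and $\gr_w$ denotes the projection to weight $w$. Convolution $M*M'=+_*(M\boxtimes M')$ makes $K(A)$ an algebra over $K(\mathrm{pt})$. The latter ring contains the Grothendieck ring of polarizable rational Hodge structures.

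By \cite{MSS} the group $S_n$ acts on $M^{\boxtimes n}$, and we set $\Sym^nM=(M^{*n})^{S_n}$. The assignment $M\mapsto\sum_n\Sym^n(M)t^n$ extends to $K(A)$ and turns sums into products. The ring homomorphism
\[ K_0(\Var/A)\to K(A),\qquad [h:V\to A]\mapsto[h_!\Q_V] \]
commutes with symmetric powers; see \cite{MSS} and \cite[Section 4.3]{Bi}. A \textit{series on $A$} is an element $\F=\sum_\mu M_\mu\,\mu$ of $tK(A)[u_1^{\pm1},\dots,u_k^{\pm1}][[t]]$ for some $k\geq 0$, where $\mu$ runs over monomials. With a new variable $u$ we put
\[ \Exp\F=\prod_\mu\sum_{n\geq0}\Sym^n(M_\mu)\,\mu^n,\qquad \F_u=\sum_w\gr_w(\F)\,u^w. \]

For a mixed Hodge structure $H$ let $E(H)=\sum\dim(\gr_F^p\gr^W_{p+q}H)\,x^qy^p$. On classes of varieties this is the Hodge--Deligne polynomial. For $M\in K(A)$ let $E_\eta(M)$ be the value of $E(a^*M)$ at a general $a\in A$. If $N$ is a pure module of weight $w$, then $E_\eta(N)$ is homogeneous of degree $w-g$. Our aim is to compute
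\[ \E_A(\F):=E_\eta(\Exp\F). \]

\subsection{Hirzebruch classes}
Give $H_{2*}(A,\Q)$ the Pontryagin product, and let $\rk$ be the projection to $H_{2g}(A,\Q)=\Q$. For a series $\phi$ with coefficients in this ring put $\Exp\phi=\exp\sum_{r\geq1}\psi_r(\phi)/r$, where $\psi_r$ multiplies $H_{2k}$ by $r^k$ and raises every variable to the $r$-th power. Viewing Chern characters as homology classes, define
\[ \ch_y(M)=\sum_p\ch\big(\gr_F^p\DR M\big)\,y^p,\qquad \tau M=\sum_wx^w\ch_{y/x}(\gr_wM). \]

\begin{lemma}[cf. \cite{CMSSY}]\label{hirz}
We have
\[ \rk\ch_y(M)=(1-y)^gE_\eta(M)|_{x=1},\qquad \ch_y(\Exp\F)=\Exp(\ch_y\F). \]
\end{lemma}
\begin{proof}
On a dense open set a simple module is $V[g]$ for a variation $V$, possibly zero. There $\gr_F^p\DR$ has the term $\Omega^i\otimes\gr_F^{p-i}V$ in degree $i-g$. Taking ranks gives the first identity.

For rational coefficients the second identity is the main formula of \cite{CMSSY}, pushed forward by addition. The following argument also covers our coefficients. The functor $\gr_F\DR$ commutes with proper direct images \cite{Sa}, and with external products compatibly with permutations \cite{MSS,CMSSY}. Its composite with the Fourier--Mukai transform is therefore a symmetric monoidal functor to graded perfect complexes on the dual abelian variety $\hat A$, under tensor product. This remains true after extending scalars and adjoining summands. The Chern characters of the symmetric powers of a perfect complex are given by the usual exponential of Adams operations, and the $r$-th operation acts by $r^k$ on $H^{2k}(\hat A)\cong H_{2k}(A)$.
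\end{proof}

\subsection{Cosets of characters}
Let $\Char(A)=\operatorname{Hom}(\pi_1(A),\C^*)$. A \textit{torsion coset} is a subset $Z=\rho\cdot\Char(A/B)$, with $B\subset A$ an abelian subvariety and $\rho$ of finite order. It is \textit{proper} if $B\neq0$. The \textit{jump locus} of a perverse sheaf or Hodge module $P$ is
\[ J(P)=\{\rho\in\Char(A): H^i(A,P\otimes\rho)\neq0\text{ for some }i\neq0\}. \]
We use the following results of Kr\"amer--Weissauer \cite{KW}, Weissauer \cite{W} and Schnell \cite[Theorems 2.2 and 4.1, Corollary 5.2]{Sch}.

\begin{theorem}\label{gv}
Let $P$ be a simple perverse sheaf of geometric origin on $A$.
\begin{enumerate}
\item $J(P)$ is a finite union of proper torsion cosets.
\item If $\chi(A,P)=0$, then $P\otimes\rho\cong p^*Q[\dim B]$ for some character $\rho$, some quotient $p:A\to A/B$ by an abelian subvariety, and some perverse sheaf $Q$ with $\chi(A/B,Q)>0$.
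\end{enumerate}
\end{theorem}

For each torsion coset $Z$ fix $\rho$ and $B$ as in the definition, with inclusion $\iota:B\to A$ and quotient $p:A\to A/B$. Put
\[ M^Z=p_*(M\otimes\rho)\in K(A/B),\qquad e_Z=[B]^{-1}\cdot\iota_*(\rho^{-1}|_B). \]
The element $e_Z$ lies in the localization of $K(A)$ at the classes $[B]\in K(\mathrm{pt})$. Since $E(B)=((1-x)(1-y))^{\dim B}$, the map $E_\eta$ extends to this localization, with values in
\[ \Lambda=\Q[x^{\pm1},y^{\pm1},(1-x)^{-1},(1-y)^{-1}]. \]

\begin{lemma}\label{idem}
Let $Z$ and $Z'$ be torsion cosets.
\begin{enumerate}
\item $(\Exp\F)^Z=\Exp(\F^Z)$.
\item $e_ZM=[B]^{-1}\rho^{-1}\otimes p^*M^Z$. Hence $E_\eta(e_ZM)=E_\eta(M^Z)/E(B)$.
\item $e_Ze_{Z'}=\sum e_{Z''}$, summed over the connected components $Z''$ of $Z\cap Z'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pullback of $\rho$ under addition $A^n\to A$ is $\rho^{\boxtimes n}$, equivariantly for $S_n$. As $p$ is a homomorphism, (1) follows from the projection formula. Likewise (2) follows by base change, since $A\times B\cong A\times_{A/B}A$.

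For (3), a character lies in $Z$ exactly when it agrees with $\rho$ on $B$. So the components of $Z\cap Z'$ are the torsion cosets attached to the characters $\lambda$ of $\pi_1(B+B')$ that restrict to $\rho$ on $B$ and to $\rho'$ on $B'$. Let $C=(B\cap B')^0$. The map $B\times B'\to B+B'$ is the quotient by $C$ followed by an isogeny. The direct image of $\rho^{-1}\boxtimes\rho'^{-1}$ therefore has class $[C]\sum_\lambda\lambda^{-1}$; if $\rho$ and $\rho'$ differ on $C$, the direct image vanishes and there is no $\lambda$. Finally $[B][B']=[B+B'][C]$ in $K(\mathrm{pt})$ by Poincar\'e reducibility.
\end{proof}

Let $J=Z_1\cup\dots\cup Z_r$ be a union of proper torsion cosets. By inclusion--exclusion its indicator function is a finite sum
\begin{equation}\label{cZ}
\mathbf{1}_J=\sum_Zc_Z\mathbf{1}_Z,\qquad c_Z\in\Z,
\end{equation}
over proper torsion cosets. The functions $\mathbf{1}_Z$ are linearly independent, and by Lemma \ref{idem} the $e_Z$ multiply in the same way as they do. Hence
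\begin{equation}\label{proj}
1-\sum_Zc_Ze_Z=\prod_{i=1}^r(1-e_{Z_i}).
\end{equation}

\begin{lemma}\label{const}
Let $N_1,\dots,N_k$ be simple modules whose weights add up to $w$ and whose jump loci lie in $J$. Let $N$ be a simple constituent of a cohomology module of $M=N_1*\dots*N_k$. Then either $N$ has weight $w$, or $e_{Z_i}N=N$ for some $i$.
\end{lemma}
\begin{proof}
By the decomposition theorem, $N[-j]$ is a direct summand of $M$ for some $j$, and $N$ has weight $w+j$. Suppose $j\neq0$. Let $P$ be a simple summand of the complex perverse sheaf underlying $N$.

For $\lambda\notin J$ the space $H^*(M\otimes\lambda)=\bigotimes_iH^*(N_i\otimes\lambda)$ lies in degree $0$, so $H^*(P\otimes\lambda)$ lies in degree $-j$. Taking $\lambda$ outside $J(P)$ as well shows that $\chi(A,P)=0$. Twisting does not change the Euler characteristic, so $H^*(P\otimes\lambda)=0$ for all $\lambda\notin J$.

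By Theorem \ref{gv}, some twist $P\otimes\rho'$ is pulled back from a perverse sheaf $Q$ of positive Euler characteristic on a quotient $A/B'$. For every $\nu\in\Char(A/B')$ we then have, up to a shift,
\[ H^*(P\otimes\rho'\nu)\cong H^*(B')\otimes H^*(Q\otimes\nu)\neq0. \]
Thus the irreducible set $\rho'\Char(A/B')$ lies in $J$, hence in some $Z_i=\rho\Char(A/B)$. It follows that $P\otimes\rho$ is a pullback along $p:A\to A/B$.

Put $b=\dim B$ and consider the adjunction morphism of Hodge modules
\[ p^*\big(\mathcal{H}^{-b}p_*(N\otimes\rho)\big)[b]\to N\otimes\rho. \]
On perverse sheaves it is the inclusion of the largest subobject pulled back from $A/B$ \cite[4.2.6.2]{BBD}. So it is nonzero, and it is an isomorphism because $N$ is simple. The projection formula and Lemma \ref{idem}(2) now give $e_{Z_i}N=N$.
\end{proof}

\subsection{General fibers}
For $R\in\Lambda$, expand $R(sx,sy)$ as $\sum_kR_k^0s^k$ at $s=0$ and as $\sum_kR_k^\infty s^k$ at $s=\infty$. The coefficients are homogeneous Laurent polynomials of degree $k$. For $v\in\Z$ define the Laurent polynomial
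\[ \lfloor R\rfloor_v=\sum_{k<v}(1-x^{v-k})R_k^0+\sum_{k>v}(1-x^{v-k})R_k^\infty . \]
If $R$ is itself a Laurent polynomial, then checking on monomials gives
\begin{equation}\label{split}
R=x^vR(1,y/x)+\lfloor R\rfloor_v.
\end{equation}
We set $\Theta_g(\sum_wR_wu^w)=\sum_w\lfloor R_w\rfloor_{w-g}$, and extend $\Theta_g$ linearly in $u_1,\dots,u_k,t$.

\begin{theorem}\label{rec}
Let $\F$ be a series on $A$. Let $J$ be a finite union of proper torsion cosets containing the jump loci of the simple modules that occur in $\F$ modulo $t^{n+1}$, and define $c_Z$ by \eqref{cZ}. Then modulo $t^{n+1}$ we have
\begin{equation}\label{recursion}
\E_A(\F)=\frac{\rk\Exp(\tau\F)}{(x-y)^g}+\sum_{Z=\rho\Char(A/B)}c_Z\,\Theta_g\left(\frac{\E_{A/B}\big((\F_u)^Z\big)}{E(B)}\right).
\end{equation}
\end{theorem}

Such a $J$ exists by Theorem \ref{gv}.

\begin{proof}
Let $M$ be the coefficient in $\Exp\F_u$ of a monomial of degree $w$ in $u$ and degree at most $n$ in $t$, and put $v=w-g$. Then $M$ is an integral combination of products of symmetric powers of simple modules occurring in $\F$ modulo $t^{n+1}$. Each product is a direct summand of a convolution as in Lemma \ref{const}, with total weight $w$. We claim that
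\begin{equation}\label{claim}
\lfloor E_\eta(M)\rfloor_v=\sum_Zc_Z\left\lfloor E_\eta(M^Z)/E(B)\right\rfloor_v.
\end{equation}
By linearity it is enough to check this for the two kinds of simple module $N$ in that lemma.

If $e_{Z_i}N=N$, then \eqref{proj} annihilates $N$, and \eqref{claim} follows from Lemma \ref{idem}(2).

If $N$ has weight $w$, we show that every term of \eqref{claim} vanishes. On the left, $E_\eta(N)$ is homogeneous of degree $v$. On the right, put $b=\dim B$. The module $\mathcal{H}^ip_*(N\otimes\rho)$ is pure of weight $w+i$, and it vanishes for $|i|>b$. As $\dim A/B=g-b$, the monomials of $E_\eta(N^Z)$ have degrees in $[v,v+2b]$. The expansion of $1/E(B)$ has degrees $\geq0$ at $s=0$ and degrees $\leq-2b$ at $s=\infty$. So the expansion of $E_\eta(N^Z)/E(B)$ has degrees $\geq v$ at $0$ and degrees $\leq v$ at $\infty$. This proves \eqref{claim}.

Combining \eqref{split}, \eqref{claim} and Lemma \ref{hirz} gives
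\[ E_\eta(M)=\frac{x^w\rk\ch_{y/x}(M)}{(x-y)^g}+\sum_Zc_Z\left\lfloor E_\eta(M^Z)/E(B)\right\rfloor_{w-g}. \]
Now sum over all monomials, setting $u=1$. The left side becomes $\E_A(\F)$. The substitution $(u,y)\mapsto(x,y/x)$ commutes with the $\psi_r$, so by Lemma \ref{hirz} the first term sums to $\rk\Exp(\tau\F)/(x-y)^g$. The remaining terms sum to those in \eqref{recursion} by Lemma \ref{idem}(1).
\end{proof}

\section{Generalized Kummer schemes}

The relative power structure of \cite[Sections 2.1 and 3]{MS} gives the identity
\begin{equation}\label{hilb}
[\Hilb^n(X)\to A]=\sum_{\alpha\vdash n}\prod_{m\geq1}\Sym^{b_m(\alpha)}\big(W_m\cdot m_*[X\to A]\big)
\end{equation}
in $K_0(\Var/A)$, where $m:A\to A$ is multiplication by $m$. It needs no hypothesis on $f$, being the push-forward of an identity over $\Sym^n(X)$ \cite{CMOSY}. Put
\[ \F_X=\sum_{m\geq1}W_m\cdot m_*[f_!\Q_X]\,t^m. \]
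Then \eqref{hilb} implies $\sum_n[\pi_{n!}\Q]t^n=\Exp\F_X$.

\subsection{General case}

\begin{theorem}\label{main}
Let $f:X\to A$ be any morphism from a smooth variety to an abelian variety. For $a$ in a dense open subset of $A$, depending on $n$,
\[ E\big(K_n(X,a)\big)=\operatorname{Coeff}_{t^n}\E_A(\F_X), \]
and the right side is computed by applying \eqref{recursion} recursively, to depth at most $g$.
\end{theorem}
\begin{proof}
By base change, $a^*[\pi_{n!}\Q]$ is the class of $H_c^*(K_n(X,a))$. This gives the equality. Each coset in \eqref{recursion} is proper, so $(\F_u)^Z$ is a series on an abelian variety of smaller dimension, and Theorem \ref{rec} applies to it in turn. On a point there are no proper cosets, and \eqref{recursion} reads $\E(\F)=\Exp E(\F)$.
\end{proof}

The recursion evaluates $\tau$ only on classes obtained from $f_!\Q_X$ and the $W_m$ by twisting, pushing forward along homomorphisms and taking weight pieces. No convolution of modules has to be computed.

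Let $J(X)$ be the union of the jump loci of the simple modules in $[f_!\Q_X]$, and put
\[ J_n=\{\rho:\rho^m\in J(X)\text{ for some }1\leq m\leq n\}. \]
Write $w_m=E(W_m)$ and $\tau(X)=\tau[f_!\Q_X]$. For a torsion character $\rho$ set
\[ P_\rho(x,y,u)=\sum_wu^wE\big(H^*(A,\gr_w[f_!\Q_X]\otimes\rho)\big). \]

\begin{corollary}\label{finite}
Suppose that $J(X)$ is finite, as is always the case when $A$ is simple. For general $a$, the polynomial $E(K_n(X,a))$ is the coefficient of $t^n$ in
\[ \frac{\rk\Exp\big(\sum_mw_m(x,y)\,m_*\tau(X)\,t^m\big)}{(x-y)^g}
+\sum_{\rho\in J_n}\Theta_g\,\frac{\Exp\big(\sum_mw_m(ux,uy)P_{\rho^m}t^m\big)}{(1-x)^g(1-y)^g}. \]
\end{corollary}
\begin{proof}
The functor $m_*$ is exact and preserves weights, and $H^*(m_*M\otimes\rho)=H^*(M\otimes\rho^m)$. So we may take $J=J_n$ in Theorem \ref{rec}. The cosets in \eqref{cZ} are then the points of $J_n$, with $c_Z=1$.
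\end{proof}

\begin{remark}\label{special}
Let $X$ be a projective curve of genus three in its Jacobian. The data $\tau(X)$ and $P_\rho$ are constant under deformations of $X$. Yet $\pi_2$ has a fiber $\PP^1$ if $X$ is hyperelliptic, and is injective otherwise. So the restriction to general $a$ cannot be dropped.
\end{remark}

\subsection{Surfaces}
Let $X$ be a projective surface with $\dim f(X)=2$. The general $K_n(X,a)$ is empty or smooth projective of dimension $2n-g$.

\begin{corollary}\label{lef}
If $J(X)$ is finite and $p+q<2n-g$, then for general $a$ the number $(-1)^{p+q}h^{p,q}(K_n(X,a))$ is the coefficient of $x^py^qt^n$ in the power series
\[ \frac{1}{(1-x)^g(1-y)^g}\sum_{\rho\in J_n}\Exp\Big(\sum_{m\geq 1}(xy)^{m-1}E\big(H^*(X,f^*\rho^m)\big)t^m\Big). \]
\end{corollary}
\begin{proof}
The map $f$ is semismall, so $f_*\Q_X[2]$ is a pure module of weight $2$. As $W_m=\LL^{m-1}$, the power $t^n$ occurs in Corollary \ref{finite} only together with $u^{2n}$. Now take the terms of degree less than $2n-g$ in $x,y$.
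\end{proof}

The other Hodge numbers follow from Serre duality and the $\chi_y$ genus, which Lemma \ref{hirz} provides. Take for $X$ a smooth theta divisor in a principally polarized abelian threefold, and $n=3$. Here $J(X)=\{1\}$, $h^{2,0}(X)=3$ and $h^{1,1}(X)=10$. Only $\rho=1$ contributes in degrees at most two, and it gives $1+3x^2+11xy+3y^2$. If $c\in H_2(A)$ is the minimal class, then $\rk(c^3)=6$, and the conormal sequence gives
\[ \ch_y[f_*\Q_X]=(1+4y+y^2)-(1-y^2)c+\tfrac12(1-y)^2c^2. \]
Lemma \ref{hirz} then yields $\chi_{-y}(K_3(X,a))=-(1+y)(13+86y+13y^2)$. This gives the numbers in the introduction.

\subsection{Fibrations}

\begin{theorem}\label{smooth}
Suppose that all $R^if_!\Q$ are locally constant. For $n\geq1$ and every $a\in A$ we have in $K(\mathrm{pt})$
\[ [A]\cdot[K_n(X,a)]=\sum_{\rho}\sum_{\alpha\vdash n}\prod_{m\geq1}\Sym^{b_m(\alpha)}\big([H_c^*(X,f^*\rho^m)]\cdot W_m\big). \]
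Here $\rho$ runs over the torsion characters, and only finitely many contribute.
\end{theorem}
\begin{proof}
We may assume $g\geq1$. Local constancy of cohomology sheaves is preserved by $m_*$, by convolution and by taking summands. So $M=[\pi_{n!}\Q]$ is a combination of simple modules $N$ whose perverse sheaves are shifted semisimple local systems. Since $\pi_1(A)$ is abelian, such a local system has a rank one summand $\lambda^{-1}$, and $\lambda$ is torsion by Theorem \ref{gv}(1). The adjunction in the proof of Lemma \ref{const}, with $B=A$, gives $N\cong H\otimes\lambda^{-1}[g]$ for a Hodge structure $H$. Hence
\[ [A]\cdot a^*N=\sum_\rho[H^*(A,N\otimes\rho)], \]
with only $\rho=\lambda$ contributing. By linearity the same identity holds for $M$. Lemma \ref{idem}(1) with $Z=\{\rho\}$ evaluates its right side.
\end{proof}

If the $R^if_!\Q$ are constant, then $H_c^*(X,f^*\rho^m)=0$ unless $\rho^m=1$. Exactly $g(\alpha)^{2g}$ characters satisfy $\rho^m=1$ for all parts $m$ of $\alpha$, and we recover \eqref{MS}.

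\section{Motivic classes}

From now on $f$ is Zariski locally trivial with fiber $Y$. Then $[X\to A]=[Y]\cdot[A\to A]$. By \eqref{hilb}, neither side of \eqref{MS} changes in $K_0(\Var)$ when $X$ is replaced by $A\times Y$, so we assume $X=A\times Y$ in the proofs.

\subsection{Chow motives}
Let $\Mot$ be the category of rational Chow motives. There is a ring homomorphism $K_0(\Var)\to K_0(\Mot)$ sending a smooth projective $V$ to its motive $h(V)$ \cite{GiS}. It sends the quotient of such a $V$ by a finite group $G$ to $h(V)^G$ \cite{BN}. The next lemma lifts \cite[Lemma 2.8]{MS}; the isogeny in its proof goes back to \cite{GS}.

\begin{lemma}\label{kummer}
Let $m_1,\dots,m_l$ and $b_1,\dots,b_l$ be positive integers, let $e=\gcd(m_j)$, and let $V_1,\dots,V_l\in K_0(\Var)$. Then
\[ [A]\cdot0^*\prod_j(m_j)_*\Sym^{b_j}\big(V_j\cdot[A\to A]\big)=e^{2g}\prod_j\Sym^{b_j}\big(V_j\cdot[A]\big) \]
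in $K_0(\Mot)$. If $g=1$ and all $V_j$ lie in $\Z[\LL]$, this holds in $K_0(\Var)$.
\end{lemma}
\begin{proof}
For $b\geq1$, the class $\Sym^b(U\pm U')$ is a universal polynomial without constant term in the $\Sym^iU$ and $\Sym^iU'$ with $i\geq1$. Substituting one of its monomials for a factor does not change the set $\{m_j\}$. So we may assume that the $V_j$ are smooth projective varieties in the first statement, and powers of $\LL$ in the second.

For the first, put $k=\sum b_j$, $G=\prod S_{b_j}$ and $V=\prod V_j^{b_j}$. Let $\sigma:A^k\to A$ be the sum in which the $j$-th block of coordinates has coefficient $m_j/e$. These coefficients are coprime, so $N=\ker\sigma$ is an abelian variety. The fiber over zero in the lemma is the disjoint union of the $(\sigma^{-1}(\xi)\times V)/G$ for $\xi\in A[e]$. A diagonal translation identifies each of them with $(N\times V)/G$. The map
\[ A\times N\to A^k,\qquad(a,z)\mapsto z+(a,\dots,a) \]
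is a $G$-equivariant isogeny, and isogenies induce isomorphisms of rational Chow motives \cite{DM}. Hence $h(A)\otimes h(N\times V)^G\cong h(A^k\times V)^G$, as required.

For the second, $\Sym^bA\to A$ is the projectivization of a vector bundle of rank $b$. With \cite[Lemma 2.6]{MS} this gives
\[ \Sym^b(\LL^i[A\to A])=\LL^{ib}[\PP^{b-1}][A\to A]. \]
It remains to note that the kernel of $(m_1,\dots,m_l):A^l\to A$ is $A[e]\times A^{l-1}$, by a change of basis in $\Z^l$.
\end{proof}

\begin{theorem}\label{chow}
Formula \eqref{MS} holds in $K_0(\Mot)$. If $g=1$ and $[Y]W_m\in\Z[\LL]$ for all $m\leq n$, then it holds in $K_0(\Var)$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{kummer} to each term of \eqref{hilb}.
\end{proof}

\subsection{Surfaces}

\begin{theorem}\label{surfaces}
Let $X$ be a projective surface, $g\geq1$ and $n\geq2$. Then \eqref{MS} holds in $K_0(\Var)$ if and only if $g=1$ and $Y\cong\PP^1$.
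\end{theorem}
\begin{proof}
One direction is Theorem \ref{chow}. In the remaining cases $X$ has nef canonical bundle. So does $H=\Hilb^n(X)$, because the Hilbert--Chow map is crepant. So does $H'=A\times K_n(X)$, which is the \'etale cover of $H$ pulled back from $n:A\to A$.

Suppose that \eqref{MS} holds. We have $W_m=\LL^{m-1}$ and $\Sym^b(\LL V)=\LL^b\Sym^bV$. So modulo $\LL$, both $[H]$ and the right side of \eqref{MS} equal $[\Sym^nX]$. By \cite{LL}, the group $K_0(\Var)/\LL$ is free on the stable birational classes of smooth connected projective varieties. Thus $H'$ is connected and stably birational to $H$. Neither is uniruled, so they are birational, by uniqueness of the maximal rationally connected quotient. As both canonical bundles are nef, a birational map between them is an isomorphism in codimension one.

The vector fields generating the translations of the first factor of $H'$ therefore extend to $H$. They integrate to an action of $A$ on $H$ for which the birational map is equivariant. The induced homomorphism $A\to\Alb(H)\cong\Alb(H')$ is injective.

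On the other hand $\Aut^0(H)=\Aut^0(X)$ \cite[Corollaire 1]{Bo}. Also $\Alb(H)=\Alb(X)$, and the Albanese map of $H$ is the sum over the $n$ points. So $\Aut^0(H)\to\Alb(H)$ is $n$ times the homomorphism $\Aut^0(X)\to\Alb(X)$. It kills the image of $A[n]\neq0$, a contradiction.
\end{proof}

\subsection{Bases of dimension at least two}
We separate classes by integral cohomology, in the manner of Ekedahl \cite{Ek} and Efimov \cite{Ef}. In this subsection cohomology is integral and taken modulo torsion.

Let $H$ be a polarizable integral Hodge structure of even weight. The span of the Hodge classes $\Hdg(H)$ has a unique complementary substructure in $H_\Q$. Let $T(H)$ be the intersection of this complement with $H$, and put
\[ \delta(H)=[H/\Hdg(H):T(H)]. \]
This index is multiplicative in direct sums and unchanged by Tate twists. For smooth projective $V$ let
\[ D(V)=\sum_k\log\delta(H^{2k}(V))\,z^k. \]
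The group $K_0(\Var)$ is presented by smooth projective varieties and the blow-up relations \cite{Bit}. By the blow-up formula, $D$ extends additively to it. We have $D(\LL V)=zD(V)$ and $\deg D(V)\leq\dim V$. So $D$ extends further to $K_0(\Var)[\LL^{-1}]$ and to its dimensional completion, with values in $\mathbb{R}((z^{-1}))$.

\begin{theorem}\label{fails}
If $X$ is projective and $g\geq2$, then \eqref{MS} fails for $n=2$ in the dimensional completion of $K_0(\Var)[\LL^{-1}]$.
\end{theorem}
\begin{proof}
Write $K=K_2(X)$. The right side of \eqref{MS} is
\[ [\Hilb^2X]+(2^{2g}-1)\,\LL\,[X\times\PP^{d-2}]. \]
The last term does not contribute to the coefficient of $z$ in $D$. So it suffices to show that $\delta(H^2(A\times K))\neq\delta(H^2(\Hilb^2X))$.

For a double cover $V\to V/\sigma$ of smooth projective varieties, pullback embeds $H^i(V/\sigma)$ in $H^i(V)^\sigma$, and the image contains the norms $\gamma+\sigma^*\gamma$. Put
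\[ U=H^1(A)\otimes H^1(Y),\qquad \Sigma=U\oplus H^2(Y)\oplus\wedge^2H^1(Y). \]

First apply this to $\mathrm{Bl}_\Delta(X^2)\to\Hilb^2X$. The invariants in $H^2(X^2)$ are $H^2(X)\oplus\wedge^2H^1(X)$, and all of them are norms. The class of the exceptional divisor descends, because it is the ramification divisor. Hence
\[ H^2(\Hilb^2X)\cong H^2(A)^{\oplus2}\oplus U\oplus\Sigma\oplus\Z(-1). \]

Next, $K=V/\sigma$, where $V$ is the blow-up of $A\times Y^2$ along $A[2]\times\Delta_Y$ and $\sigma(a,y,y')=(-a,y',y)$. Let $D_\xi$, for $\xi\in A[2]$, be the exceptional divisors. Then
\[ H^1(V)^\sigma\cong H^1(Y),\qquad H^2(V)^\sigma=\Sigma\oplus\Big(H^2(A)\oplus\bigoplus_\xi\Z D_\xi\Big), \]
and both $H^1(Y)$ and $\Sigma$ consist of norms. Let $\Gamma$ be the intersection of $H^2(K)$ with the summand in parentheses. Then $H^2(K)=\Sigma\oplus\Gamma$, so
\[ H^2(A\times K)\cong H^2(A)\oplus U\oplus\Sigma\oplus\Gamma. \]
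It remains to prove $\delta(\Gamma)>\delta(H^2(A))$. This follows from two facts.

\textit{The projection $\Gamma\to H^2(A)$ is onto.} The group $H^2(A)$ is generated by pullbacks of the point class along homomorphisms onto real $2$-tori. On such a torus, given any complex structure, the bundle $\mathcal{O}([0])$ is equivariant for $-1$. So every $\omega\in H^2(A)$ is the first Chern class of an equivariant topological line bundle. Pull this bundle back to $V$, and twist by $\mathcal{O}(D_\xi)$ whenever $\sigma$ acts by $-1$ on the fibers along $D_\xi$. Then $\sigma$ acts trivially on all fibers over its fixed locus, so the bundle descends to $K$.

\textit{We have $\Gamma\cap H^2(A)\subset2H^2(A)$.} Let $S\subset A$ be a real $2$-subtorus. Near each of its four $2$-torsion points, the inclusion is a real linear injection $\C\to\C^g$. These injections form a connected space because $g\geq2$. So we can deform the inclusion, equivariantly and without meeting $A[2]$ at new points, until it is a complex linear injection near those four points. It then lifts to an equivariant map from $S$ to the strict transform of $A\times\{(y,y)\}$ in $V$. As $S\to S/{\pm1}$ has degree two, every class pulled back from $K$ has even integral over $S$. Such tori generate $H_2(A)$, which proves the inclusion.

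The first fact gives $\Gamma/\Hdg(\Gamma)=H^2(A)/\Hdg(H^2(A))$, and the second gives $T(\Gamma)\subset2T(H^2(A))$. Since $h^{2,0}(A)>0$, the lattice $T(H^2(A))$ is nonzero. Therefore $\delta(\Gamma)>\delta(H^2(A))$.
\end{proof}

\end{document}
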